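\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hab}{\widehat{\Z[q]}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ct}{\operatorname{ct}}

\title[Interpolating unified WRT invariants in the rank]{Habiro's conjecture on interpolating the unified\\ $\mathfrak{sl}_N$ invariants of homology spheres in the rank}
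\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro conjectured in 2002 that the unified $\mathfrak{sl}_N$ Witten--Reshetikhin--Turaev invariants of an integral homology sphere are the values at $t=q^N$ of one integral Newton series. Equivalently, their $k$th $q$-difference $c_k$ in the rank should be divisible by $(q;q)_k$. We show that this fails whenever the Casson invariant is nonzero, and we prove the corrected statement: $(q;q)_k$ always divides $c_k^3$. The exponent $3$ is optimal. This gives a two-variable invariant of homology spheres that specializes to all the unified $\mathfrak{sl}_N$ invariants. We give a surgery formula for it in terms of colored HOMFLY--PT polynomials. At a root of unity of order $r$, the value of the $\mathfrak{sl}_N$ invariant depends only on $N$ modulo $r$, and its $j$th Taylor coefficient is a quasi-polynomial in $N$ of degree at most $3j$.
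\end{abstract}
\maketitle

\section{Introduction}

Put $(q;q)_s=\prod_{i=1}^s(1-q^i)$ and $\Hab=\varprojlim\Z[q]/((q;q)_s)$. Let $M$ be an oriented integral homology $3$-sphere. Habiro \cite{Ha} for $N=2$, and Habiro and L\^e \cite{HL} for all $N\ge2$, constructed an invariant $I_N(M)\in\Hab$ whose values at roots of unity are the $\mathfrak{sl}_N$ Witten--Reshetikhin--Turaev (WRT) invariants of $M$. We set
\[
I_0=I_1=1,\qquad I_{-N}(M;q)=I_N(M;q^{-1}).
\]
The existence of $I_N$ is part of Conjecture 7.29 in Ohtsuki's problem list. The next conjecture there asks for the analogue of the HOMFLY--PT polynomial.

\begin{conjecture}[Habiro {\cite[Conjecture 7.30]{O}}]
There is an invariant
\[
I^{sl}(M)\in\varprojlim_n\ \Hab[t]\big/\big((t-q)(t-q^2)\cdots(t-q^n)\big)
\]
with $I^{sl}(M)|_{t=q^N}=I_N(M)$ for all $N\ge1$.
\end{conjecture}

Put
\[
B_k(t)=\prod_{i=1}^k\frac{1-tq^{-i}}{1-q^i},
\]
so that $B_k(q^N)$ is the Gaussian binomial $\binom{N-1}{k}_q$. By unitriangularity there are unique $c_k(M)\in\Hab$ with
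\begin{equation}\label{newton}
I_N(M)=\sum_{k=0}^{N-1}c_k(M)B_k(q^N)\qquad(N\ge1).
\end{equation}
The ring in the conjecture consists of the series $\sum_k b_k\prod_{i=1}^k(t-q^i)$ with $b_k\in\Hab$. So the conjecture says exactly that every $c_k(M)$ is divisible by
\[
(q;q)_k=\pm\prod_{r\ge1}\Phi_r(q)^{\lfloor k/r\rfloor},
\]
where $\Phi_r$ is the $r$th cyclotomic polynomial. We show that one third of each exponent is correct.

\subsection{Results}
Write $\Cas(M)$ for the Casson invariant.

\begin{main}\label{A}
\leavevmode
\begin{enumerate}
\item For all $M$ and $k$, the coefficient $c_k(M)$ is divisible in $\Hab$ by
\[
\prod_{r\ge1}\Phi_r(q)^{\lceil\lfloor k/r\rfloor/3\rceil}.
\]
In particular, $(q;q)_k$ divides $c_k(M)^3$, and $(q;q)_{\lceil k/3\rceil}$ divides $c_k(M)$.
\item If $\Cas(M)\ne0$, then $(q-1)^2$ does not divide $c_2(M)$. Hence Habiro's conjecture is false, for example for the Poincar\'e sphere.
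\item For every $k\ge1$, the exponent of $\Phi_1$ in \textup{(1)} is attained by some $M$.
\item For all $r,j\ge1$ and $k=3jr$, the exponent $j$ of $\Phi_r$ in \textup{(1)} is attained by some $M$.
\end{enumerate}
\end{main}

Part (4) for $r>1$ uses a congruence from the recent preprint \cite{LPZ}. All other statements in this paper depend only on published results.

Let $\cB$ be the ring of $f\in\Q(q)[t]$ with $f(q^N)\in\Z[q^{\pm1}]$ for all $N\ge1$. It is the ring of quantum integer-valued polynomials \cite{HH}, and the $B_k$ are a basis over $\Z[q^{\pm1}]$. Habiro's conjecture becomes true in its cyclotomic completion $\widehat\cB=\varprojlim\cB/(q;q)_s\cB$.

\begin{corollary}\label{twovar}
There is a unique invariant $I(M)\in\widehat\cB$ with $I(M)|_{t=q^N}=I_N(M)$ for all $N\in\Z$. The invariants $I_1(M),\dots,I_{3s-2}(M)$ determine every $I_N(M)$ modulo $(q;q)_s$.
\end{corollary}

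This invariant has an explicit formula. Put $q=v^2$, $t=a^2$ and $\{k\}=v^k-v^{-k}$. Let $P_k$ be the $k$th power sum in the HOMFLY--PT skein of the annulus, and let $P_{-k}$ be $P_k$ with its orientation reversed. For $k\neq0$ put
\[
\pi_k=\frac{a^{-k}}{\{k\}}\Big(P_k-\frac{a^k-a^{-k}}{\{k\}}\Big).
\]
Define skein elements $E_k^\pm$ and Laurent polynomials $b_{n,k}\in\Z[q+q^{-1}]$ by
\[
\sum_{k\ge0}E_k^\pm u^k=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\pi_{\pm k}u^k\Big),
\qquad
\sum_kb_{n,k}u^k=\prod_{c=-n}^n(1+uq^c).
\]
Our Kirby colors are
\[
\omega_n^\pm=\sum_{k=0}^{2n+1}b_{n,k}E_k^\pm .
\]
Write $H_L(y_1,\dots,y_m)$ for the unreduced framed HOMFLY--PT invariant of a link $L$ whose components are decorated by $y_1,\dots,y_m$. Every $M$ is obtained by surgery with coefficients $\varepsilon_1,\dots,\varepsilon_m\in\{\pm1\}$ on a boundary link \cite{Ma}.

\begin{main}\label{B}
Let $L$ be such a boundary link for $M$, taken with framing zero, and put
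\[
f_n=H_L(\omega_n^{-\varepsilon_1},\dots,\omega_n^{-\varepsilon_m}).
\]
Then $f_n\in\Q(q)[t^{\pm1}]$. For every $N\in\Z$ we have $f_n(q^N)\in\Z[q^{\pm1}]$ and
\[
I_N(M)\equiv f_n(q^N)\pmod{(q;q)_s}\qquad\text{whenever } n\ge s^2 .
\]
\end{main}

Neither the colors nor the bound $s^2$ depends on $N$ or $M$.

\begin{main}\label{C}
Let $\zeta$ be a root of unity of order $r$, and let $b\in\Z/r$. There are polynomials $p_{j,b}$ of degree at most $3j$ such that
\[
I_N(M;\zeta e^h)=\sum_{j\ge0}p_{j,b}(N)\,h^j\qquad\text{for all integers }N\equiv b\pmod r .
\]
In particular, $I_N(M)\equiv I_{N'}(M)\pmod{q^{N-N'}-1}$ for all integers $N>N'$.
\end{main}

The $\mathfrak{sl}_N$ WRT invariant is undefined at roots of unity of order $r<N$, and $I_N$ extends it there by analytic continuation \cite[\S1.3.1]{HL}. Theorem \ref{C} identifies these values: they are the values in rank $N\bmod r$. For instance, $I_N(M;\zeta)=1$ if $r$ divides $N-1$, $N$ or $N+1$.

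\subsection{Previous results}
The construction of \cite{HL} is carried out at a fixed rank. So is the construction of universal Kirby colors by Beliakova and Gorsky \cite{BG}. Level--rank duality \cite{KT} compares the ranks $N$ and $r-N$ at roots of unity of order $r>N$.

Dependence on all $N$ was understood at the single point $q=1$. There the Taylor series of $I_N$ is the $\mathfrak{sl}_N$ weight of the LMO invariant \cite{KLO,HL}, which gives the case $\zeta=1$ of Theorem \ref{C}. Tsuji \cite{T} constructed a related series from HOMFLY--PT skein algebras. The counterexample in Theorem \ref{A}(2) uses only the known first coefficient at $q=1$, although we have not seen it recorded.

For knots, integral interpolation that is uniform in the rank was obtained by Fang and Zhou \cite{FZ1,FZ2} and by Fang \cite{F}. Quantum integer-valued polynomials appear in \cite{FZ2,F}.

The main new results are Theorem \ref{A}(1), Corollary \ref{twovar}, Theorem \ref{B}, and Theorem \ref{C} at all $\zeta\ne1$.

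\subsection{Method}
We follow the interpolation idea of Fang and Zhou \cite[Section 2]{FZ1}. They factor the denominator of a Newton coefficient into primes, each of which is a collision of interpolation nodes. At each collision they obtain vanishing from finite-rank representation theory, and they conclude by unique factorization.

We interpolate in the rank itself. The nodes are $q^N$, the primes are the $\Phi_r$, and the ranks that collide are those congruent modulo $r$. There are two new difficulties. First, no two-variable invariant is available at the start. Sections \ref{twist}--\ref{proofB} construct one, using an integrality theorem for boundary links. Second, the collisions have high multiplicity. Section \ref{proofC} measures the order of contact, and Section \ref{proofA} carries out the interpolation.

\section{Preliminaries}

\subsection{Skein theory}
The framed HOMFLY--PT bracket satisfies $\langle D_+\rangle-\langle D_-\rangle=z\langle D_0\rangle$, where $z=\{1\}$. A positive curl contributes $a$, and a trivial circle contributes $(a-a^{-1})/z$. For a diagram with $c$ components and writhe $w$,
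\begin{equation}\label{parity}
\langle D\rangle\in a^{w+c}z^{-c}\,\Z[a^{\pm2},z^2].
\end{equation}
If $c>0$, then $\langle D\rangle$ vanishes at $a=1$. The unknot decorated by $P_k$ has value $\langle P_k\rangle=(a^k-a^{-k})/\{k\}$. We use two further facts, for $k\ge1$ and either orientation.

\begin{itemize}
\item[(S1)] The element $(\{k\}/z)P_k$ is a sum of $k$ closed $k$-braids, each with one component and $k-1$ crossings (Aiston; see \cite[Theorem 3]{M2}).
\item[(S2)] Changing a crossing between an ordinary strand and a component decorated by $P_k$ changes the skein element by $\pm\{k\}$ times one diagram. In that diagram the decorated component is removed, and the strand makes a detour $k$ times along it \cite[Theorem 4.2]{M1}.
\end{itemize}

\begin{lemma}\label{even}
Suppose that $L$ has zero linking matrix and that the $y_i$ are monomials in the $\pi_k$. Then $H_L(y_1,\dots,y_m)\in\Q(q+q^{-1})[t^{\pm1}]$. This vanishes at $t=1$ unless all $y_i=1$.
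\end{lemma}

\begin{proof}
By (S1), $\pi_k$ is $a^{-k}z\{k\}^{-2}$ times a signed sum of knots in the solid torus, each of writhe congruent to $k-1$ modulo $2$. (For the constant term, place the closed braids in a small ball.) The linking matrix of $L$ is zero, so the writhe of a satellite is the sum of these writhes. By \eqref{parity}, only even powers of $a$ and $z$ remain. Both $z^2$ and $\{k\}^2$ are polynomials in $q+q^{-1}$. The last assertion holds because nonempty links vanish at $a=1$.
\end{proof}

\subsection{Finite rank near a root of unity}\label{local}
Let $\eta$ be a root of unity, and let $\zeta=\eta^2$ have order $r$. Put
\[
\OO=\C[[h]],\qquad \FF=\C((h)),\qquad v=\eta e^{h/2},\qquad q=\zeta e^h .
\]
Fix $N\ge1$ and set $a=v^N$. Since $v$ is not a root of unity in $\FF$, the finite-dimensional type 1 modules of $U_v(\mathfrak{gl}_N)$ over $\FF$ form a semisimple ribbon category. Its simple objects $V_\lambda$ are indexed by the dominant weights $\lambda\in\Z^N$. Write $|\lambda|=\sum\lambda_i$, $\rho_i=(N+1)/2-i$, and
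\[
\ell_i=\lambda_i+1-i,\qquad \ell_i^0=1-i,\qquad \delta(\ell)=\prod_{i<i'}\{\ell_i-\ell_{i'}\}.
\]
The quantum dimension and the twist of $V_\lambda$ are
\[
d(\lambda)=\frac{\delta(\ell)}{\delta(\ell^0)},\qquad
\theta_\lambda=a^{|\lambda|}q^{\ct(\lambda)},\qquad\text{where }
\ct(\lambda)=\sum_i\Big[\binom{\ell_i}{2}-\binom{\ell_i^0}{2}\Big].
\]

A \emph{color} is an $\FF$-linear combination of the $V_\lambda$. We identify it with its character, a symmetric Laurent polynomial in $x_1,\dots,x_N$. Let $J_L$ be the multilinear Reshetikhin--Turaev invariant. On the $V_\lambda$ it takes values in $\Z[v^{\pm1}]$ \cite{L1}. Under $a=v^N$ and $P_k\mapsto\sum_ix_i^k$, the invariant $H_L$ specializes to $J_L$ \cite{AM,Lu}.

A positive meridian colored by $y$ defines an operator $Z_y$ on each module. It acts on $V_\mu$ by the scalar $y(\mu):=y(q^{\mu+\rho})$. Symmetry of the Hopf link gives
\begin{equation}\label{hopf}
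d(\lambda)\,V_\mu(\lambda)=d(\mu)\,V_\lambda(\mu).
\end{equation}
For $c\in\Z$ put $m_c(\lambda)=\#\{i:\ell_i>c\}-\#\{i:\ell^0_i>c\}$. For a partition, this is the number of boxes of content $c$. Summing geometric series gives
\begin{equation}\label{contents}
\pi_k(\lambda)=\sum_i\frac{q^{k\ell_i}-q^{k\ell_i^0}}{q^k-1}=\sum_cm_cq^{kc},
\qquad \sum_cm_c=|\lambda|,\qquad \sum_cc\,m_c=\ct(\lambda).
\end{equation}

Let $V$ be the vector representation. A \emph{tensor module} is a tensor product of copies of $V$ and $V^*$. Its \emph{lattice} is the $\OO$-span of the standard basis. Tangles colored by $V$ preserve these lattices. Call a color $y$ \emph{tame} if $Z_y$ preserves the lattice of every tensor module. Tame colors form an $\OO$-algebra. They satisfy $y(\mu)\in\OO$, because every $V_\mu$ occurs in a tensor module.

\begin{lemma}\label{tame}
The colors $\pi_k$, $P_k$, $V_\lambda$ and $\omega_n^\pm$ are tame.
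\end{lemma}

\begin{proof}
This is essentially \cite[Theorem 1]{M2}. Let $\mathsf C$ be the double braiding, and let $\mathbf e_i$ be the unit vectors of $\Z^N$. By the formula for the twist, $\mathsf C$ acts by $q^{\ell_i}$ on $V_{\lambda+\mathbf e_i}\subset V_\lambda\otimes V$. It acts by $q^{1-\ell_i-N}$ on $V_{\lambda-\mathbf e_i}\subset V_\lambda\otimes V^*$. Hence \eqref{contents} gives, for every module $W$,
\[
Z_{\pi_k}|_{W\otimes V}=Z_{\pi_k}|_W\otimes1+\mathsf C^k,\qquad
Z_{\pi_k}|_{W\otimes V^*}=Z_{\pi_k}|_W\otimes1-(q^N\mathsf C)^{-k}.
\]
Since $Z_{\pi_k}$ is zero on the trivial module, $\pi_k$ is tame by induction. So is $P_k=a^k\{k\}\pi_k+\langle P_k\rangle$. The other colors are polynomials over $\OO$ in these.
\end{proof}

\subsection{Divisibility}
We use the following form of unique factorization.
\begin{itemize}
\item[(D)] An element $f\in\Hab$ is divisible by a finite product $\prod_r\Phi_r^{j_r}$ if its Taylor series vanishes to order at least $j_r$ at every root of unity of order $r$, for every $r$.
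\end{itemize}
Indeed, choose $s$ so that the product divides $(q;q)_s$, and write $f=g+(q;q)_sf'$ with $g\in\Z[q]$. The polynomial $g$ vanishes to the stated orders, so the monic product divides $g$ in $\Z[q]$.

\section{Approximating the twist uniformly in the rank}\label{twist}

\begin{lemma}\label{approx}
If $n\ge r^2j$, then for every $N\ge1$ and every dominant $\mu$ with $|\mu|=0$,
\[
d(\mu)\big(\omega_n^\pm(\mu)-\theta_\mu^{\pm1}\big)\in h^j\OO .
\]
\end{lemma}

\begin{proof}
Both factors lie in $\OO$, so we may assume $\ord_hd(\mu)<j$. Let $\ell$ and $m_c$ belong to $\mu$. We first bound the sums $\bar m_b=\sum_{c\equiv b}m_c$, for $b\in\Z/r$.

Let $n_b$ and $n_b^0$ count the entries of $\ell$ and $\ell^0$ that are congruent to $b$, and put $\Delta_b=n_b-n_b^0$. Then $\sum\Delta_b=0$, and $n_b^0=\lfloor N/r\rfloor+\epsilon_b$ with $\epsilon_b\in\{0,1\}$. For $k\neq0$, the element $\{k\}$ has order $1$ if $r\mid k$ and order $0$ otherwise. Therefore
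\[
\ord_hd(\mu)=\sum_b\Big[\binom{n_b}2-\binom{n_b^0}2\Big]
=\sum_b\frac{\Delta_b(\Delta_b+2\epsilon_b-1)}2 .
\]
Each summand is at least $\max(0,|\Delta_b|-1)$, so $|\Delta_b|\le j$. The definition of $m_c$ gives $\bar m_{b-1}-\bar m_b=\Delta_b$. Since $\sum_b\bar m_b=|\mu|=0$, it follows that $|\bar m_b|\le rj$.

Put $m'_c=m_{\pm c}+1$ for $|c|\le n$, and $m'_c=m_{\pm c}$ otherwise. The corresponding residue sums satisfy
\[
\bar m'_b\ge\lfloor(2n+1)/r\rfloor-rj\ge j,\qquad \sum_b\bar m'_b=2n+1 .
\]
By \eqref{contents} and the symmetry $b_{n,k}=b_{n,2n+1-k}$, the scalar $\omega_n^\pm(\mu)$ is the coefficient of $u^{2n+1}$ in the power series
\[
R(u)=\prod_c(1+uq^c)^{m'_c}.
\]
Put $w_c=u\zeta^c/(1+u\zeta^c)$, which depends only on $c$ modulo $r$. Then
\[
1+uq^c=(1+u\zeta^c)\big(1+(e^{ch}-1)w_c\big).
\]
Modulo $h^j$, the product $\prod_c(1+(e^{ch}-1)w_c)^{m'_c}$ is a polynomial $G(w_0,\dots,w_{r-1})$ of degree less than $j$. Thus
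\[
R(u)\equiv G(w_0,\dots,w_{r-1})\prod_b(1+u\zeta^b)^{\bar m'_b}\pmod{h^j}.
\]
Since $\bar m'_b\ge j$, the right side is a polynomial in $u$ of degree at most $2n+1$. Letting $u\to\infty$, we find that its coefficient of $u^{2n+1}$ is
\[
G(1,\dots,1)\prod_b\zeta^{b\bar m'_b}\equiv\prod_cq^{cm'_c}=q^{\pm\ct(\mu)}=\theta_\mu^{\pm1}\pmod{h^j}.\qedhere
\]
\end{proof}

\section{Boundary links}\label{boundary}

We keep the setting of \S\ref{local}. Let $L=L_1\cup\dots\cup L_m$ be a zero-framed boundary link, and let $y_2,\dots,y_m$ be tame colors. Put
\[
F(\lambda)=J_L(V_\lambda,y_2,\dots,y_m)/d(\lambda).
\]
The coefficients of tame colors can have poles in $h$ of arbitrarily high order. The next proposition shows that these poles cancel.

\begin{proposition}\label{key}
For every finite set $S$ of dominant weights, there is $f\in\OO[x_1^{\pm1},\dots,x_N^{\pm1}]$ with $F(\lambda)=f(q^{\lambda_1},\dots,q^{\lambda_N})$ for all $\lambda\in S$.
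\end{proposition}

For $\mathfrak{sl}_2$, a closely related theorem is due to Suzuki \cite{S}. The geometric-mean argument in Step 5 below was suggested by the integral form of Habiro and L\^e \cite{HL}, which lies between the Lusztig and De Concini--Procesi forms.

\begin{proof}
Choose disjoint connected Seifert surfaces $\Sigma_i$ for the $L_i$, with union $\Sigma$. They induce the zero framing. Draw each $\Sigma_i$ as a base disc with pairs of bands. Each pair has a band of type A and a band of type B, with feet in the order A, B, A, B. Put the base discs in a row, with that of $\Sigma_1$ on the left. Just above the feet of each pair, let B cross over A once, so that the order becomes A, A, B, B. Beyond this level the bands form a framed tangle $T$ in which the two ends of each arc are adjacent.

If $L_i$ has color $V_\nu$, each band of $\Sigma_i$ carries the tensor product of $V_\nu$ and $V_\nu^*$. Let $\nu$ range over $S$ and over the weights that occur in $y_2,\dots,y_m$. Let $\cS$ be the finite set of highest weights of the constituents of these tensor products. Every $\mu\in\cS$ has $|\mu|=0$.

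\smallskip
\emph{Step 1: making the framings of the bands even.}
Let $\mathcal A\subset\OO^{\cS}$ be the $\OO$-algebra generated by the functions $\theta_\mu^2$ and $P_k(\mu)$, for $1\le k<r$. We claim that $\theta\in\mathcal A$.

The algebra $\mathcal A$ is finite over the complete ring $\OO$, so it is a product of complete local rings. Two weights $\mu,\mu'$ belong to the same factor when all generators agree on them modulo $h$. In that case, by Fourier inversion on $\Z/r$, the vectors $\ell$ and $\ell'$ have the same multiset of residues. After a permutation, $\ell'=\ell+r\beta$ with $\beta\in\Z^N$ and $\sum\beta_i=0$. Then $\sum\beta_i^2$ is even, and
\[
\ct(\mu')-\ct(\mu)=r\sum\ell_i\beta_i+\tfrac12r^2\sum\beta_i^2\in r\Z .
\]
So $\theta$ has a constant residue $\theta_*\in\C^\times$ on each factor. On that factor $\theta=\theta_*\big(1+(\theta^2/\theta_*^2-1)\big)^{1/2}$, and the binomial series converges in $\mathcal A$. This proves the claim.

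For $1\le k<r$ the element $\{k\}/z$ is a unit of $\OO$. By (S1), $P_k$ is then an $\OO$-combination of $V$-colored knots. Thus a full twist in a band equals an $\OO$-combination of even numbers of full twists, with $V$-colored loops around the band. We may therefore assume that every arc of $T$ has even framing, at the cost of adding $V$-colored strands disjoint from $\Sigma$. We call all strands other than $L$ \emph{auxiliary}. They are carried along by the isotopies below, and their position plays no role.

\smallskip
\emph{Step 2: a normal form.}
Pull the maxima of $T$ to the top and its minima to the bottom. Arrange the caps and cups from left to right, in the order and direction in which they are met along $T$. This presents $T$ as a crossingless row of zigzags $T^0$ with a pure braid inserted. The framings are even, so after inserting full twists under some caps we may use the blackboard framing.

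Let $\Sigma^0$ be the surface defined by $T^0$. It lies in the plane of the diagram, except where B crosses over A. Close up the cores of the bands inside the base discs. The A-cores project to simple closed curves that bound disjoint regions, and they bound disjoint discs lying under the plane. Likewise the B-cores bound disjoint discs lying just over $\Sigma^0$. The interiors of these \emph{A-discs} and \emph{B-discs} miss $\Sigma^0$.

Write the pure braid as a product of standard generators and their inverses. In each of these, one strand passes over its neighbors and clasps another strand. So $\Sigma$ is obtained from $\Sigma^0$ by pushing thin fingers out of the bands and clasping their tips in pairs. The fingers run over $\Sigma^0$ and over all the A-discs and B-discs. Keeping them there, drag each clasp into its own small box far to the right. In each box, one finger arrives from the left and one from the right. Their tips are two vertical bands, to which $\mathsf C^{\pm1}$ is applied. Nothing else passes over or under a box.

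Finally, extend the base disc of $\Sigma_1$ to the left edge of the picture and cut $L_1$ open there. The resulting $(1,1)$-tangle acts on $V_\lambda$ by a scalar, which is what we must compute. It equals the diagonal matrix entry at the highest weight vector.

\smallskip
\emph{Step 3: diagonalizing a clasp.}
Let $\cM=\bigoplus_\mu\operatorname{End}(V_\mu)^*$ be the space of matrix coefficients. A linear functional $g$ on $\cM$ is the same thing as a family of linear operators, one on each module, that commutes with all morphisms. Let $\cM_\OO$ be the $\OO$-span of the matrix coefficients of tensor modules in their standard bases. Call $g$ \emph{integral} if $g(\cM_\OO)\subset\OO$, that is, if $g$ preserves all the lattices.

For a finite set $\cS'$ of dominant weights, put $\cM_\OO(\cS')=\cM_\OO\cap\bigoplus_{\mu\in\cS'}\operatorname{End}(V_\mu)^*$. This module spans the finite direct sum over $\FF$. It is finitely generated, because monomials in the Chevalley generators are integral and span $\bigoplus_{\cS'}\operatorname{End}(V_\mu)$. For $\cS'\subset\cS''$ it is saturated in $\cM_\OO(\cS'')$, so it is a direct summand. Hence every $\OO$-linear map $\cM_\OO(\cS)\to\OO$ extends to an integral functional.

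Fix a sign. The operator $\mathsf C^{\pm1}$ defines a bilinear form on $\cM$ that is $\OO$-valued on $\cM_\OO$. By the Smith normal form, there are bases $(\phi_k)$ and $(\phi_k')$ of $\cM_\OO(\cS)$ with $\mathsf C^{\pm1}(\phi_k,\phi'_l)=\sigma_k\delta_{kl}$ and $\sigma_k\in\OO$. Extend the dual bases to integral functionals $g_k$ and $g_k'$. On modules whose constituents lie in $\cS$, we get
\begin{equation}\label{smith}
\mathsf C^{\pm1}=\sum_k\sigma_k\,g_k\otimes g_k',\qquad
\sigma_kg_k=\mathsf C^{\pm1}(\,\cdot\,,\phi'_k),\qquad
\sigma_kg'_k=\mathsf C^{\pm1}(\phi_k,\,\cdot\,).
\end{equation}
The last two formulas have a graphical meaning. Each of $\sigma_kg_k$ and $\sigma_kg'_k$ acts on a band as a finite sum of operators of the following kind. A bundle of $V$-colored strands starts at a lattice vector, goes once around the band, and ends at a lattice covector.

\smallskip
\emph{Step 4: marked diagrams.}
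We allow two extra features in tangle diagrams. A \emph{gate} is a horizontal segment labelled by an integral functional, which acts on the tensor product of the strands crossing the segment. A \emph{terminal} is a small disc, labelled by a lattice vector or covector, at which a bundle of $V$-colored strands starts or ends. Such a diagram is evaluated by horizontal slicing as usual.

Let $D$ be the region of the picture with the terminals and the endpoints of the gates removed. The label of a gate commutes with all morphisms, so crossings, cups and caps can be pushed through a gate. Therefore the evaluation is invariant under isotopy of the framed tangle in $D\times\mathbb R$.

Expand every clasp by the first formula of \eqref{smith}. Our scalar becomes a finite sum of terms $\sigma\Psi(\lambda)$. Here $\sigma\ne0$ is the product of the chosen $\sigma_k$, one for each box. The factor $\Psi(\lambda)$ is the highest weight entry of a marked diagram, in which every clasp is replaced by two parallel tips, each crossing its own gate. These diagrams and labels are the same for all the colors of $L$ under consideration.

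\smallskip
\emph{Step 5: each term is an integral Laurent polynomial.}
Assign to each tip the element $\sigma_k$ of its box. Let $\alpha$ be the product of these elements over the tips of type A, and let $\beta$ be the product over the tips of type B. Each box has two tips, so $\alpha\beta=\sigma^2$. Since $\OO$ is a discrete valuation ring, $\alpha$ or $\beta$ divides $\sigma$. Suppose that $\alpha$ does. The other case is identical, with A and B exchanged. It suffices to treat $\alpha\Psi(\lambda)$.

Absorb the factors of $\alpha$ into the gates on the A-tips. By \eqref{smith}, each of these gates can be replaced by a sum of auxiliary bundles that encircle the tip and have terminals between the two tips of the box. Consider one summand. Every hole of $D$ now lies between two tips or is the outer endpoint of a gate on a B-tip. So all the A-fingers can be retracted inside $D\times\mathbb R$.

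The A-bands are now those of $\Sigma^0$. The A-discs lie in $D\times\mathbb R$, and their interiors miss the surface, since the remaining fingers run over them. Compress the surface along all the A-discs. Each $\Sigma_i$ becomes a disc, and these discs are disjoint and induce the same framing as before. They are pierced only by auxiliary strands.

Shrink the discs by an isotopy of $D\times\mathbb R$. Each $L_i$ with $i\ge2$ becomes a small meridian of a bundle of auxiliary strands, away from the gates. It contributes $Z_{y_i}$ on a tensor module, which preserves the lattice because $y_i$ is tame. The component $L_1$ becomes a vertical strand at the left edge, whose only crossings form one double braiding with a tensor module $W$.

Write the $R$-matrix as $v^{\sum H_i\otimes H_i}\Theta$, where the terms of $\Theta-1$ raise the weight in the first factor. The highest weight entry of $R_{21}R$ in the factor $V_\lambda$ then acts on the weight-$\nu$ space of $W$ by $q^{(\lambda,\nu)}$. All other parts of the diagram, including the remaining gates, involve only $V$-colored strands. They preserve lattices and do not depend on $\lambda$. So $\alpha\Psi(\lambda)$ is an $\OO$-combination of the monomials $q^{(\lambda,\nu)}$.
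\end{proof}

\begin{proposition}\label{symm}
For every $j$ there is a finite sum $f=\sum_{|\mu|=0}f_\mu V_\mu$, with $f_\mu\in\OO$, such that $F(\lambda)\equiv f(\lambda)\pmod{h^j}$ for all dominant $\lambda$.
\end{proposition}

\begin{proof}
Regard $F$ as a function of the strictly decreasing vector $\ell$. Call a function $\Z^N\to\OO$ \emph{regular} if, modulo each $h^j$, it has the form $f(q^{\ell_1},\dots,q^{\ell_N})$ with $f\in\OO[x_1^{\pm1},\dots,x_N^{\pm1}]$.

The Taylor coefficients in $h$ of a regular function, and of $\delta$, are polynomials on each coset of $2r\Z^N$. An identity between functions with this property holds everywhere once it holds whenever all gaps $\ell_i-\ell_{i+1}$ are large. We refer to this as \emph{density}.

Modulo $h^j$, the functions $f(q^\ell)$ form a finite-dimensional complex vector space, since $(q^{r\ell_i}-1)^j\equiv0$. By Proposition \ref{key}, those that agree with $F$ on a given finite set form a nonempty affine subspace. Choose a finite set for which this subspace has minimal dimension. Its elements then agree with $F$ on all dominant weights. By density they are unique, and compatible as $j$ varies. So $F$ extends to a regular function on $\Z^N$.

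Put $G=\delta F$. On dominant weights, $G(\ell)=\delta(\ell^0)J_L(V_\lambda,y_2,\dots,y_m)$. For $k\ge1$, add to $L$ a parallel copy of $L_1$ colored by $P_k$. The new link is a boundary link and $P_k$ is tame, so we obtain in the same way $G_k=\delta F_k$ with $F_k$ regular. When the gaps of $\lambda$ are large, $P_kV_\lambda=\sum_iV_{\lambda+k\mathbf e_i}$. By density,
\[
G_k(\ell)=\sum_iG(\ell+k\mathbf e_i)\qquad(\ell\in\Z^N).
\]
Both $G$ and $G_k$ vanish when two coordinates coincide. If $\ell_i=\ell_{i'}$ with $i\neq i'$, the identity therefore reduces to
\[
G(\ell+k\mathbf e_i)+G(\ell+k\mathbf e_{i'})=0 .
\]
As $k$ and $\ell$ vary, this says that $G$ is antisymmetric. Hence $F$ is symmetric where $\delta\ne0$, and so everywhere by density.

The linking matrix of $L$ is zero, so tensoring $V_\lambda$ with the determinant does not change $F$. By density, $F$ is invariant under translation by $(1,\dots,1)$. Take a Laurent polynomial that represents $F$ modulo $h^j$, substitute $x_i/x_N$ for each $x_i$, and average over $S_N$. The result still represents $F$, and it is symmetric and homogeneous of degree zero. So it is an $\OO$-combination of the $V_\mu$ with $|\mu|=0$. It has the same value at $q^\ell$ as at $q^{\lambda+\rho}=v^{N-1}q^\ell$.
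\end{proof}

For two colors, write $y\approx_jy'$ if $d(\mu)\big(y(\mu)-y'(\mu)\big)\in h^j\OO$ for all dominant $\mu$ with $|\mu|=0$.

\begin{corollary}\label{estimate}
Let $L$ be a zero-framed boundary link, and let $y_i,y_i'$ be tame colors. Then $J_L(y_1,\dots,y_m)\in\OO$. If $y_i\approx_jy_i'$ for all $i$, then
\[
J_L(y_1,\dots,y_m)\equiv J_L(y_1',\dots,y_m')\pmod{h^j}.
\]
\end{corollary}

\begin{proof}
We can change one color at a time and renumber the components. So it suffices to show that $y_1\approx_j0$ implies $J_L(y_1,\dots,y_m)\in h^j\OO$. The case $j=0$ gives the first assertion.

Write $y_1=\sum a_\lambda V_\lambda$ with $a_\lambda\in\FF$. Apply Proposition \ref{symm} with a precision $j'$ so large that all $a_\lambda h^{j'}$ lie in $h^j\OO$. By \eqref{hopf}, modulo $h^j\OO$,
\[
J_L(y_1,\dots,y_m)\equiv\sum_\lambda a_\lambda\,d(\lambda)f(\lambda)=\sum_{|\mu|=0}f_\mu\,d(\mu)\,y_1(\mu)\equiv0 .\qedhere
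\]
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}

By Lemma \ref{even}, $f_n\in\Q(q+q^{-1})[t^{\pm1}]$ and $f_n(1)=1$. This settles $N=0$. It also shows that $f_n(q^{-N})$ is obtained from $f_n(q^N)$ by inverting $q$. So we may assume $N\ge1$.

\emph{Integrality.} Put $\mathcal E(u)=\sum_k(-vu)^k/(q;q)_k$. Euler's identity gives $\log\mathcal E(u)=\sum_{k\ge1}(-1)^{k-1}u^k/(k\{k\})$. Hence, in rank $N$,
\[
\sum_kE_k^+u^k=\prod_{i=1}^N\frac{\mathcal E(ua^{-1}x_i)}{\mathcal E(ua^{-1}q^{\rho_i})}.
\]
The same formula holds for $E_k^-$ with $v$, $a$ and the $x_i$ inverted. So $f_n(q^N)$ is an element of $\Z[v^{\pm1}]$ divided by a product of factors $1-q^i$. By Lemma \ref{tame} and Corollary \ref{estimate}, it has no pole at any root of unity $v=\eta$. By Gauss's lemma it lies in $\Z[v^{\pm1}]$. It is a function of $q$, so it lies in $\Z[q^{\pm1}]$.

\emph{Convergence.} Let $n,n'\ge s^2$ and $r\le s$, and put $j=\lfloor s/r\rfloor$. Then $r^2j\le s^2$, so Lemma \ref{approx} gives $\omega_n^\pm\approx_j\omega_{n'}^\pm$. By Corollary \ref{estimate}, $f_n(q^N)-f_{n'}(q^N)$ is divisible by $\Phi_r^{\lfloor s/r\rfloor}$ for every $r$, hence by $(q;q)_s$. So there is $I'_N\in\Hab$ with $I_N'\equiv f_n(q^N)\pmod{(q;q)_s}$ whenever $n\ge s^2$.

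\emph{Identification.} For $N=1$ the only weight with $|\mu|=0$ is $\mu=0$. Thus $\omega_n^\pm\approx_j1$ for all $j$, and $I_1'=1$.

Let $N\ge2$, let $r$ be a large prime, and take $\eta=e^{\pi i/r}$. The normalized $PSU(N)$ Kirby colors are
\[
\Omega_\varepsilon=\frac1{\mathcal G_\varepsilon}\sum_\lambda\theta_\lambda^\varepsilon\,d(\lambda)\,V_\lambda,
\qquad
\mathcal G_\varepsilon=\sum_\lambda\theta_\lambda^\varepsilon\,d(\lambda)^2\ne0 .
\]
The sums run over dominant $\lambda$ with $|\lambda|=0$ and $\lambda_1-\lambda_N\le r-N$, and the coefficients are evaluated at $v=\eta$. The $PSU(N)$ WRT invariant of $M$ at $\zeta$ is the value of $J_L(\Omega_{\varepsilon_1},\dots,\Omega_{\varepsilon_m})$ at $h=0$; see \cite{L2}.

These colors are tame by Lemma \ref{tame}. They satisfy the usual blow-down identity
\[
d(\mu)\,\Omega_\varepsilon(\mu)\equiv d(\mu)\,\theta_\mu^{-\varepsilon}\pmod h\qquad(|\mu|=0).
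\]
(To recall the proof, let $Y$ be the root lattice. At $h=0$, affine Weyl symmetry turns the sum over $\lambda$ into $1/N!$ times a sum over $Y/rY$. Inserting the Weyl character formula and completing the square gives a constant times $d(\mu)\theta_\mu^{-\varepsilon}$. The case $\mu=0$ determines the constant.)

By Lemma \ref{approx}, $\omega_n^{-\varepsilon}\approx_1\Omega_\varepsilon$ for $n\ge r^2$. Corollary \ref{estimate} now shows that $I_N'(\zeta)$ is the $PSU(N)$ WRT invariant of $M$. So is $I_N(M;\zeta)$, by \cite[Proposition 1.2]{HL}. An element of $\Hab$ is determined by its values at infinitely many roots of unity of prime order \cite[\S1.2]{HL}. Hence $I_N'=I_N(M)$.\qed

\section{Proof of Theorem \ref{C}}\label{proofC}

Let $\xi_1,\dots,\xi_l$ be decorations, where $\xi_i$ is $\pi_{k_i}$ placed on some component of $L$. Decorations on the same component are multiplied, and an undecorated component has color $1$. Take commuting variables $s_i$ with $s_i^2=0$. The \emph{cumulant} $\kappa(\xi_1,\dots,\xi_l)$ is the coefficient of $s_1\cdots s_l$ in
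\[
\log H_L\Big(\prod_i(1+s_i\xi_i)\Big).
\]
It is symmetric in its arguments. The cumulants and the \emph{moments} $H_L(\prod_{i\in U}\xi_i)$, for nonempty $U$, are integer polynomials in each other without constant term.

The next lemma is the pole estimate that underlies the LMOV theorem of Liu and Peng \cite{LP}. It appears, with essentially the following proof, in \cite[Theorem 3.4]{LPZ}.

\begin{lemma}\label{pole}
For every $i$, we have $\kappa(\xi_1,\dots,\xi_l)\in\{k_i\}^{-2}\,\Z[t^{\pm1},q^{\pm1}]$.
\end{lemma}

\begin{proof}
By symmetry and Lemma \ref{even}, it suffices to show that $\kappa\in\{k_1\}^{-2}\Z[a^{\pm1},v^{\pm1}]$. The constant terms of the $\pi_{k_i}$ affect only the case $l=1$, and they have the required form. So we may replace $\xi_i$ by $X_i=a^{-k_i}P_{k_i}/\{k_i\}$, placed on its own parallel copy $C_i$ of the relevant component.

For a set $U$ of indices and an ordinary framed knot $K$ disjoint from the $C_i$ with $i\in U$, put
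\[
Q_U(K)=\frac{\big\langle K\cup\prod_{i\in U}(1+s_iX_i)\big\rangle}{\big\langle\prod_{i\in U}(1+s_iX_i)\big\rangle}.
\]
We claim that the coefficients of $Q_U(K)$ lie in $z^{-1}\Z[a^{\pm1},v^{\pm1}]$. If $K$ is split from the $C_i$, then $Q_U(K)=\langle K\rangle$ and the claim follows from \eqref{parity}. By (S2) and $s_i^2=0$, changing a crossing between $K$ and $C_i$ changes $Q_U(K)$ by $\pm a^{-k_i}s_i\,Q_{U\setminus\{i\}}(K')$, where $K'$ is again a knot. Such changes can split off $K$, so the claim follows by induction on $|U|$.

Differentiate the logarithm in $s_1$ and apply (S1) to $X_1$. This shows that $\kappa$ is the coefficient of $s_2\cdots s_l$ in $\pm a^{-k_1}z\{k_1\}^{-2}\sum_KQ_{\{2,\dots,l\}}(K)$, where the sum is over $|k_1|$ knots.
\end{proof}

Fix $\zeta$ and $b$. Substitute $q=\zeta e^h$ and $t=\zeta^be^{Nh}$, with $N$ an indeterminate. Let
\[
\mathcal R=\Big\{\sum_{j\ge0}p_j(N)h^j:\ p_j\in\C[N],\ \deg p_j\le3j\Big\}.
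\]
This is a ring. We show that every cumulant lies in it.

By Lemma \ref{pole}, $\kappa\in h^{-2}\C[[Nh,h]]$. Thus $\kappa=\sum_{j\ge-2}p_j(N)h^j$ with $\deg p_j\le j+2$. For $j\ge1$ this bound is at most $3j$. By Corollary \ref{estimate}, the moments lie in $\OO$ for every positive integer $N\equiv b$, and so does $\kappa$. Hence $p_{-2}=p_{-1}=0$.

It remains to show that $p_0$ is constant. If some $k_i$ is not divisible by $r$, then $\{k_i\}$ is a unit. Lemma \ref{pole} gives $\kappa\in\C[[Nh,h]]$, so $p_0$ is constant. Suppose instead that $r$ divides every $k_i$. By \eqref{contents},
\begin{equation}\label{small}
\pi_k(\mu)\equiv|\mu|=0\pmod h\qquad\text{if } r\mid k \text{ and } |\mu|=0 .
\end{equation}
By Corollary \ref{estimate}, all the moments then lie in $h\OO$ for positive $N\equiv b$. So $p_0=0$.

Each $f_n$ is a polynomial in cumulants with coefficients in $\Q[q^{\pm1}]$, so $f_n\in\mathcal R$. By Theorem \ref{B}, any given Taylor coefficient of $I_N(M)$ at $\zeta$ equals that of $f_n(q^N)$, for one large $n$ and all $N\in\Z$. This proves the first assertion of Theorem \ref{C}.

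The case $j=0$ shows that $I_N-I_{N'}$ vanishes at every root of $q^{N-N'}-1$. The second assertion follows from (D).\qed

\section{Interpolation in the rank}\label{proofA}

Let $\mathsf T$ be the shift $N\mapsto N+1$, acting on sequences. Gaussian inversion of \eqref{newton} gives
\begin{equation}\label{inversion}
c_k(M)=\Big[\prod_{i=0}^{k-1}(\mathsf T-q^i)\,I_N(M)\Big]_{N=1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Fix $\zeta$ of order $r$. For $w\ge0$, let $\cF_w$ be the space of sequences $N\mapsto\sum_jp_j(N)h^j$ such that $p_j$ is a polynomial of degree at most $3j-w$ on each residue class modulo $r$. A negative bound means that $p_j=0$. Then
\[
\mathsf T\cF_w\subset\cF_w,\qquad (\mathsf T^r-1)\cF_w\subset\cF_{w+1},\qquad h\cF_w\subset\cF_{w+3}.
\]
A product of $r$ consecutive factors $\mathsf T-q^i$ is congruent to $\mathsf T^r-1$ modulo $h$, so it maps $\cF_w$ to $\cF_{w+1}$.

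By Theorem \ref{C}, the sequence $I_N(M)$ lies in $\cF_0$. The sequence in \eqref{inversion} therefore lies in $\cF_{\lfloor k/r\rfloor}$. So the coefficient of $h^j$ in $c_k(M)$ vanishes whenever $3j<\lfloor k/r\rfloor$. Now (D) gives the stated divisor, and its cube is a multiple of $(q;q)_k$.

If $s=\lceil k/3\rceil$, then $k\ge3s-2$, so $\lfloor k/r\rfloor\ge3\lfloor s/r\rfloor-2$. Hence the divisor is a multiple of $(q;q)_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twovar}]
The elements of $\widehat\cB$ are the series $\sum c_kB_k$ with $c_k\to0$ in $\Hab$. By Theorem \ref{A}(1), $I(M)=\sum c_k(M)B_k$ is such a series. It is the only one with the required values for $N\ge1$.

Each Taylor coefficient of $I(M)|_{t=q^N}$ at a root of unity of order $r$ is a polynomial in $N\in\Z$ on each residue class modulo $r$. The same holds for $I_N(M)$ by Theorem \ref{C}. So the two also agree for $N\le0$.

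Modulo $(q;q)_s$, only $c_0,\dots,c_{3s-3}$ survive. They are determined by $I_1,\dots,I_{3s-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2) and (3)]
Take $\zeta=1$. By Theorem \ref{C}, the constant term of $I_N$ is $1$, and the coefficient of $h$ is a polynomial in $N$ of degree at most $3$. This polynomial vanishes at $N=0,\pm1$. At $N=2$ it equals $6\Cas(M)$, by Murakami's theorem \cite{Mu,Ha}. (The sign depends on orientation conventions and plays no role.) We recover the known formula
\[
I_N(M;e^h)=1+\Cas(M)(N^3-N)h+O(h^2).
\]
It gives
\[
c_2=I_3-(1+q)I_2+qI_1=12\Cas(M)\,h+O(h^2).
\]
Since $(q;q)_2$ vanishes to order $2$ at $q=1$, this proves (2).

For (3), fix $M$ with $\Cas(M)\ne0$, and put $j=\lceil k/3\rceil$. Let $M^{\#s}$ be the connected sum of $s$ copies of $M$. Applying Theorem \ref{B} to a split union gives $I_N(M^{\#s})=I_N(M)^s$. By \eqref{inversion}, the coefficient of $h^j$ in $c_k(M^{\#s})$ is a polynomial in $s$. Its coefficient of $s^j$ is
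\[
\frac{\Cas(M)^j}{j!}\Big[(\mathsf T-1)^k(N^3-N)^j\Big]_{N=1}.
\]
As a polynomial in $N-1$, the expression $(N^3-N)^j$ has nonnegative coefficients and degree $3j\ge k$. So the bracket is positive, and $c_k(M^{\#s})$ vanishes to order exactly $j$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(4)]
Let $K$ be a zero-framed trefoil, and let $M$ be obtained by $(-1)$-surgery on it. By Lemma \ref{pole},
\[
W_k(t,q):=\{k\}^2H_K(\pi_k)\in\Z[t^{\pm1},q^{\pm1}].
\]
The congruence \cite[Theorem 1.2]{LPZ}, for framing zero and a partition with one part, implies
\begin{equation}\label{frob}
W_{rk}(t,\zeta)=W_k(t^r,1)\qquad\text{for }\zeta\text{ of order }r .
\end{equation}

Let $\tau:\mathcal R\to\C[[X]]$ be the ring homomorphism that keeps only the monomials $N^{3j}h^j$ and replaces them by $X^j$. We compute $\tau$ of the cumulants of $K$ modulo $X^2$, on the residue class $b=1$.

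First let $\zeta=1$. The degree-two term of the quantum invariant of a zero-framed knot is proportional to the Casimir \cite{BN}. For the trefoil,
\[
J_K(V_\lambda)/d(\lambda)=1-N\,C(\lambda)h^2+O(h^3),
\]
where $C$ is the $\mathfrak{sl}_N$ Casimir, normalized to be $(N^2-1)/N$ on $V$. The weights of the virtual module $P_k$ are $k$ times those of $V$, so the trace of $C$ on it is $k^2(N^2-1)$. Hence $H_K(\pi_k)=-k(N^3-N)h+O(h^2)$. The coefficient of $u^3$ in $W_k(e^u,1)$ is therefore $-k^3$.

Now let $\zeta$ have order $r$. By \eqref{frob}, the coefficient of $u^3$ in $W_k(\zeta e^u,\zeta)$ is $-k^3$ whenever $r\mid k$. So
\[
\tau(\kappa(\pi_k))=-kX+O(X^2)\qquad(r\mid k,\ k>0).
\]
Every other cumulant of the $\pi_k$ with $k>0$ has image in $X^2\C[[X]]$. Indeed, suppose that $l\ge2$ and $r$ divides every $k_i$. Then $\kappa=O(h^2)$, by \eqref{small} and Corollary \ref{estimate} with $m=1$. Suppose instead that some $k_i$ is not divisible by $r$. Then $\kappa\in\C[[Nh,h]]$, so $\tau(\kappa)$ is its constant term. This term is zero, because all moments vanish at $N=1$ by Corollary \ref{estimate}.

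Thus only the constant and linear terms of $\omega_n^+$ contribute modulo $X^2$. The linear term of $E_k^+$ is $(-1)^{k-1}\pi_k/k$, so
\[
\tau(f_n)=1+X\sum_{k>0,\ r\mid k}(-1)^kb_{n,k}(\zeta)+O(X^2).
\]
For $2n+1\ge r$, the polynomial $\sum_k(-u)^kb_{n,k}(\zeta)=\prod_{|c|\le n}(1-u\zeta^c)$ vanishes at every $r$th root of unity. Averaging over these roots shows that the sum in the display is $-1$. Hence $\tau(I_N(M))=1-X+O(X^2)$. For large $s$, the coefficient of $X^j$ in $\tau(I_N(M^{\#s}))=\tau(I_N(M))^s$ is therefore nonzero.

For $k=3jr$, the operator in \eqref{inversion} agrees on $\cF_0$ with $(\mathsf T^r-1)^{3j}$ modulo $\cF_{3j+1}$. So the coefficient of $h^j$ in $c_k(M^{\#s})$ is $(3j)!\,r^{3j}$ times that nonzero coefficient.
\end{proof}

\begin{thebibliography}{LPZ}

\bibitem[AM]{AM} A. K. Aiston and H. R. Morton, \emph{Idempotents of Hecke algebras of type A}, J. Knot Theory Ramifications 7 (1998), 463--487.

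\bibitem[BN]{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem[BG]{BG} A. Beliakova and E. Gorsky, \emph{Cyclotomic expansions for $\mathfrak{gl}_N$ link invariants via interpolation Macdonald polynomials}, Selecta Math.; arXiv:2101.08243.

\bibitem[F]{F} H. Fang, \emph{Quantum color Newton rings}, arXiv:2610.21102.

\bibitem[FZ1]{FZ1} H. Fang and T. Zhou, \emph{Rectangular cyclotomic expansions of colored HOMFLY--PT polynomials}, arXiv:2610.00303.

\bibitem[FZ2]{FZ2} H. Fang and T. Zhou, \emph{Cyclotomic Newton expansions and a rank-uniform integer-valued Newton completion}, arXiv:2608.29585.

\bibitem[Ha]{Ha} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008), 1--81.

\bibitem[HL]{HL} K. Habiro and T. T. Q. L\^e, \emph{Unified quantum invariants for integral homology spheres associated with simple Lie algebras}, Geom. Topol. 20 (2016), 2687--2835. Numbering as in arXiv:1503.03549.

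\bibitem[HH]{HH} N. Harman and S. Hopkins, \emph{Quantum integer-valued polynomials}, J. Algebraic Combin. 45 (2017), 601--628.

\bibitem[KT]{KT} T. Kohno and T. Takata, \emph{Level-rank duality of Witten's 3-manifold invariants}, Adv. Stud. Pure Math. 24 (1996), 243--264.

\bibitem[KLO]{KLO} T. Kuriya, T. T. Q. L\^e and T. Ohtsuki, \emph{The perturbative invariants of rational homology 3-spheres can be recovered from the LMO invariant}, J. Topol. 5 (2012), 458--484.

\bibitem[L1]{L1} T. T. Q. L\^e, \emph{Integrality and symmetry of quantum link invariants}, Duke Math. J. 102 (2000), 273--306.

\bibitem[L2]{L2} T. T. Q. L\^e, \emph{Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion}, Topology Appl. 127 (2003), 125--152.

\bibitem[LP]{LP} K. Liu and P. Peng, \emph{Proof of the Labastida--Mari\~no--Ooguri--Vafa conjecture}, J. Differential Geom. 85 (2010), 479--525.

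\bibitem[LPZ]{LPZ} K. Liu, P. Peng and S. Zhu, \emph{A proof of the framed LMOV conjecture for links}, arXiv:2610.18618.

\bibitem[Lu]{Lu} S. G. Lukac, \emph{Idempotents of the Hecke algebra become Schur functions in the skein of the annulus}, Math. Proc. Cambridge Philos. Soc. 138 (2005), 79--96.

\bibitem[Ma]{Ma} S. V. Matveev, \emph{Generalized surgeries of three-dimensional manifolds and representations of homology spheres}, Mat. Zametki 42 (1987), 268--278.

\bibitem[M1]{M1} H. R. Morton, \emph{Skein theory and the Murphy operators}, J. Knot Theory Ramifications 11 (2002), 475--492.

\bibitem[M2]{M2} H. R. Morton, \emph{Power sums and Homfly skein theory}, Geom. Topol. Monogr. 4 (2002), 235--244.

\bibitem[Mu]{Mu} H. Murakami, \emph{Quantum $SU(2)$-invariants dominate Casson's $SU(2)$-invariant}, Math. Proc. Cambridge Philos. Soc. 115 (1994), 253--281.

\bibitem[O]{O} T. Ohtsuki (ed.), \emph{Problems on invariants of knots and 3-manifolds}, Geom. Topol. Monogr. 4 (2002), 377--572; arXiv:math/0406190.

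\bibitem[S]{S} S. Suzuki, \emph{On the universal $sl_2$ invariant of boundary bottom tangles}, Algebr. Geom. Topol. 12 (2012), 997--1057.

\bibitem[T]{T} S. Tsuji, \emph{A formula for the action of Dehn twists on HOMFLY-PT skein modules and its applications}, arXiv:1801.00580.

\end{thebibliography}
\end{document}
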